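# Resource sharing with slowly growing weights: an arbitrary number of nodes and second-order asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resource is shared by $J$ queues in proportion to a function $f$ of their lengths. For $J=2$ and $f(x)=\log(1+x)$, Robert and Véber showed that a lightly loaded queue follows a power of the other queue on the fluid time scale. We extend this theorem to any number of nodes, arbitrary loads, arbitrary large initial states and a class of slowly varying functions $f$. We also obtain the next order, which is new even for two nodes. It is the sum of a Gaussian term and a deterministic lag, and for two nodes the lag takes over at load $2/5$. The same estimates give the time-dependent exponents conjectured for $J>2$ and a heavy traffic limit of the invariant distribution, with its Gaussian fluctuations.

## 1. Introduction

A resource of capacity $1$ is shared by $J\ge2$ nodes. When the numbers of pending requests are $x=(x_1,\dots,x_J)$, node $j$ is given the fraction
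$$W_j(x)=\frac{f(x_j)}{S(x)},\qquad S(x)=f(x_1)+\dots+f(x_J),\tag{1}$$
with $0/0=0$. Requests reach node $j$ as a Poisson process of rate $\lambda_j>0$ and need an exponential amount of service with parameter $\mu_j$. We write $\rho_j=\lambda_j/\mu_j$ for the load of node $j$ and $L_j(u)$ for its queue length at time $u$.

### 1.1. Slowly growing weights

Rule (1) is an idealized form of queue-based random access to a radio channel. Slowly growing weights are used in such algorithms to obtain the largest stability region; see Shah and Shin [7]. Shah and Wischik [8] derive a fluid model for max-weight scheduling with logarithmic weights. Castiel et al. [2] prove a heavy traffic theorem for random access with polynomial rates, where all the queues have the same order of magnitude.

### 1.2. The network with two nodes

Robert and Véber [5] studied $J=2$ and $f(x)=\log(1+x)$. Assume that $\rho_1<1/2$ and $\rho_1+\rho_2<1$, and put $\alpha=\rho_1/(1-\rho_1)$. Their main result, Theorem 3 of [5], states that if $L_2(0)=N$ and $L_1(0)\sim N^\alpha$, then
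$$\Big(\frac{L_1(Nt)}{N^\alpha},\frac{L_2(Nt)}N\Big)\longrightarrow\big(\gamma(t)^\alpha,\gamma(t)\big),\qquad\gamma(t)=1-\mu_2(1-\rho_1-\rho_2)t,\tag{2}$$
until $\gamma$ vanishes. They also prove a heavy traffic theorem, and an Ornstein–Uhlenbeck limit on the shorter time scale $N^\alpha\log N$, on which $L_2$ is frozen.

For other functions $f$, Section 8 of [5] sketches the time scales that precede the fluid one. For $J>2$, Section 9 treats the first phase of the time scale $t\mapsto N^t$ and describes the later phases heuristically. In [6] the same authors obtain time-dependent exponents for a star network. They note that their techniques can also establish the description in Section 9 of [5], but we know of no written proof. That description, which is contained in Theorem 1 below, is due to them. Our main results are Theorems 2, 3 and 4.

### Outline of the paper

Section 2 describes the results for logarithmic weights. Section 3 gives the assumptions on $f$ and two pathwise estimates. Section 4 identifies the orders of magnitude of the queues, and Section 5 studies their local equilibrium. Sections 6 and 7 apply these results to the fluid time scale and to heavy traffic.

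## 2. Presentation of results

In this section $f(x)=\log(1+x)$.

### 2.1. The general picture

**(a) The time scale $t\mapsto N^t$.** When the largest initial queue has size $N$, the exponents $\log L_j(N^t)/\log N$ converge to piecewise affine functions given by one scalar equation (Theorem 1). The multiplicative constants are also identified (Corollary 2).

**(b) The fluid time scale $t\mapsto Nt$.** The process $L(Nt)/N$ converges to a piecewise affine path $\ell(t)$. On each piece, the nodes of a set $B$ receive a common share $\theta$, and each node $j$ of the complement $A$ receives its load $\rho_j<\theta$. Theorem 2 shows that
$$\frac{L_j(Nt)}{N^{\alpha_j}}\longrightarrow\gamma(t)^{\alpha_j}\quad(j\in A),\qquad\alpha_j=\frac{\rho_j}\theta,\qquad\gamma(t)=\prod_{i\in B}\ell_i(t)^{1/|B|}.\tag{3}$$
Equal loads and overload are allowed. The borderline case $\rho_j=\theta$, which is $\rho_1=1/2$ for two nodes and is left out of [5], produces the scale $N\log\log N/\log N$ (Proposition 5).

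**(c) Heavy traffic.** At equilibrium with total load $1-1/N$, the vector $(L_j/N^{\alpha_j})$ converges in distribution to $(X^{\alpha_j})$, where $\alpha_j=\rho_j/\max_i\rho_i$ and $X$ is exponential. The fluctuations of the small queues are Gaussian (Theorem 4).

### 2.2. An interaction of time scales

A small queue follows a moving equilibrium determined by the large ones. By Theorem 3, its distance to this equilibrium is a Gaussian term of order $\sqrt{N^{\alpha_j}\log N}$ plus a lag of order $N^{\alpha_j+\alpha_*-1}\log N$, where $\alpha_*=\max_{i\in A}\alpha_i$. In the setting of (2), for $t>0$ with $\gamma(t)>0$, this gives
$$\frac{L_1(Nt)-L_2(Nt)^\alpha}{\sqrt{N^\alpha\log N}}\Longrightarrow\mathcal N\big(0,\alpha(1+\alpha)\gamma(t)^\alpha\big)\qquad\text{if }\rho_1<\tfrac25,\tag{4}$$
$$\frac{L_1(Nt)-L_2(Nt)^\alpha}{N^{2\alpha-1}\log N}\longrightarrow-\frac{\alpha(1+\alpha)^2}{\mu_1}\,\gamma(t)^{2\alpha-1}\dot\gamma(t)\qquad\text{if }\tfrac25\le\rho_1<\tfrac12.\tag{5}$$

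With several small queues, the smallest one causes the largest fluctuations of $S$, and these are much larger than the restoring drift of the others. We remove them exactly by a triangular linear change of variables. This is an explicit form of the corrector method of Papanicolaou, Stroock and Varadhan [4]. As in Kang, Kurtz and Popovic [3], the fast coordinates then contribute to the variance of the slow ones.

## 3. The stochastic model

We write $x_N\ll y_N$ if $(\log N)^qx_N/y_N\to0$ for every $q$. A sequence is *negligible* if its absolute value is $\ll1$. The letter $\nu$ denotes a negligible sequence, and $c,C$ denote positive constants; all three may change from line to line. For a set $A$ of nodes, $\rho_A=\sum_{j\in A}\rho_j$.

### The weight function

Throughout, $f$ is an increasing homeomorphism of $\mathbb R_+$, of class $C^2$ with $f'>0$ near infinity. Put
$$\tau(x)=\frac{f(x)}{f'(x)}\quad(x\text{ large}),\qquad\phi_N(a)=f^{-1}\big(af(N)\big),$$
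and $\tau(x)=1$ for other $x$. The time scale $\phi_N$ comes from [5]. We make two assumptions.

**(F1)** As $x\to\infty$, $xf''(x)/f'(x)\to-1$, and $\tau(x)\le x(\log x)^p$ for some $p$ and all large $x$.

**(F2)** $\phi_N(a)\ll\phi_N(b)$ for $0<a<b\le1$.

They hold for $(\log(1+x))^q$ with $q>0$, for $\log\log(e+x)$, and for $\exp((\log(1+x))^q)-1$ with $0<q<1$.

By (F2), $\phi_N(a)\gg1$ for all $a>0$. By (F1), $f'$ is regularly varying with index $-1$, and l'Hôpital's rule gives $x/\tau(x)\to0$. Hence $f$ is slowly varying and, for large $x\le y\le N^2$,
$$(2\log N)^{-p}\log\frac yx\le\log\frac{f(y)}{f(x)}\le\log\frac yx.\tag{6}$$
If $x\to\infty$ and $y/x-1$ is negligible, (F1) also gives
$$\frac{f(y)}{f(x)}-1=\frac{y-x}{\tau(x)}\big(1+O(\nu)\big),\qquad\frac{\tau(y)}{\tau(x)}=1+O(\nu).\tag{7}$$

### Evolution equation

We have
$$L_j(u)=L_j(0)+\int_0^u\big(\lambda_j-\mu_jW_j(L(u'))\big)\,du'+M_j(u),\tag{8}$$
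where $M_j$ is a martingale for the natural filtration $(\mathcal F_u)$. We abbreviate $S(L(u))$ and $W_j(L(u))$ to $S$ and $W_j$.

**Lemma 1.** *There is a constant $C_0$ such that the event $\mathcal E_N$ on which*
$$|M_j(u')-M_j(u)|\le C_0\big(\sqrt{(u'-u)\log N}+\log N\big)\quad\text{for all }j\text{ and }0\le u\le u'\le N^2\tag{9}$$
*has probability tending to $1$, uniformly in the initial state.*

*Proof.* For $|y|\le1$, the process $\exp(yM_j(u)-(\lambda_j+\mu_j)y^2u)$ is a supermartingale. Therefore
$$\mathbb P\Big(\sup_{k\le u\le k+n}|M_j(u)-M_j(k)|\ge x\Big)\le2e^{-c\min(x,\,x^2/n)}.$$
Take $x=C(\sqrt{n\log N}+\log N)$ with $C$ large, and sum over the integers $k,n\le N^2+2$. ∎

Except for the Gaussian limits, our arguments are pathwise and use only (8) and (9). We choose one path in $\mathcal E_N$ for each $N$, and estimates refer to this sequence of paths. Time intervals may depend on $N$ and lie in $[0,N^2]$. Since the choice of paths is arbitrary, the estimates hold uniformly on $\mathcal E_N$, hence in probability. Uniformity in a parameter $t$ on a compact set is obtained in the same way, from sequences $t_N\to t$.

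The next lemma is a pathwise version of the comparisons with reflected random walks in [5].

**Lemma 2.** *Let $c_0=\min_j\lambda_j/2$, $0<\delta<1$ and $\sigma>0$.*

(a) *If $S\le\sigma$ on $[u,u']$, then*
$$L_j(u')\le\max\big(L_j(u)-c_0\delta(u'-u),\ f^{-1}((1+\delta)\rho_j\sigma)\big)+C\delta^{-1}\log N.$$

(b) *If $S\ge\sigma$ on $[u,u']$, then*
$$L_j(u')\ge\min\big(L_j(u)+c_0\delta(u'-u),\ f^{-1}((1-\delta)\rho_j\sigma)\big)-C\delta^{-1}\log N.$$

*Proof.* Let $x=f^{-1}((1+\delta)\rho_j\sigma)$. Let $u''$ be the supremum of the times in $[u,u']$ at which $L_j\le x$, with $u''=u$ if there is none. On $(u'',u']$ the drift of $L_j$ is at most $-2c_0\delta$. By (9), the increment of $M_j$ there is at most $c_0\delta(u'-u'')+C\delta^{-1}\log N$. Since $u''=u$ or $L_j(u'')\le x+1$, part (a) follows. Part (b) is symmetric. ∎

## 4. The initial phase

The following proposition identifies the first order of $f(L_j)$. It will also be used on the fluid time scale.

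**Proposition 1.** *Let $I=[u_0,u_0+T]$, with $T=O(N)$ and $f(T)/f(N)\to t>0$. Let $P$ be a nonempty set of nodes. Suppose that $f(L_i)/f(N)\to b_i>0$ uniformly on $I$ for $i\in P$, and that $L_j(u_0)=o(T)$ for $j\notin P$. Let $s$ be the unique positive solution of*
$$s=\sum_{i\in P}b_i+\sum_{j\notin P}\min(\rho_js,t),\tag{10}$$
*and set $a_j=b_j$ for $j\in P$ and $a_j=\min(\rho_js,t)$ otherwise. Then, for all $j$ and $0<\varepsilon<1$, $f(L_j)/f(N)\to a_j$ uniformly on $[u_0+\varepsilon T,u_0+T]$, and*
$$\frac{L_j(u_0+T)-L_j(u_0)}T\longrightarrow\lambda_j-\mu_j\frac{a_j}s.$$

*Proof.* The idea is to show that the upper and lower limits of $S/f(N)$ are a subsolution and a supersolution of (10). Let $\Psi(s)$ be its right-hand side. The ratio $\Psi(s)/s$ decreases strictly from $\infty$ to $0$, so $s$ is well defined. Take $u_0=0$ and put
$$s^+=\sup_{\varepsilon}\limsup_N\sup_{[\varepsilon T,T]}\frac S{f(N)},\qquad s^-=\inf_{\varepsilon}\liminf_N\inf_{[\varepsilon T,T]}\frac S{f(N)}.$$
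For $j\notin P$ we have $L_j=O(T)$ on $I$, so $f(L_j)/f(N)\le t+o(1)$. Thus $0<s^-\le s^+<\infty$.

Fix $j\notin P$, $\varepsilon$ and a small $\delta>0$. Choose $\varepsilon'>0$ with $\lambda_j\varepsilon'<c_0\delta(\varepsilon-\varepsilon')$. Since $L_j(\varepsilon'T)\le(\lambda_j\varepsilon'+o(1))T$, Lemma 2 on $[\varepsilon'T,u]$ gives, for large $N$ and all $u\in[\varepsilon T,T]$,
$$L_j(u)\le\phi_N\big((1+\delta)\rho_j(s^++\delta)\big)+C\delta^{-1}\log N,$$
$$L_j(u)\ge\min\Big(c_0\delta(\varepsilon-\varepsilon')T,\ \phi_N\big((1-\delta)\rho_j(s^--\delta)\big)\Big)-C\delta^{-1}\log N.$$
Apply the slowly varying function $f$, and let $N\to\infty$ and then $\delta\to0$. Uniformly on $[\varepsilon T,T]$,
$$\min(\rho_js^-,t)-o(1)\le\frac{f(L_j)}{f(N)}\le\min(\rho_js^+,t)+o(1).$$
Summing gives $s^+\le\Psi(s^+)$ and $s^-\ge\Psi(s^-)$, hence $s^+\le s\le s^-$. This proves the first assertion. The second follows from (8), because $0\le W_j\le1$ and $\varepsilon$ is arbitrary. ∎

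**Theorem 1.** *Suppose that $\max_jL_j(0)=N$ and $f(L_j(0))/f(N)\to b_j$ for all $j$. For $t\in\mathcal T=(0,1)\setminus\{b_1,\dots,b_J\}$, define $s(t)$ and $a_j(t)$ as in Proposition 1, with $P=\{i:b_i>t\}$. Then, in probability and locally uniformly on $\mathcal T$,*
$$\frac{f(L_j(\phi_N(t)))}{f(N)}\longrightarrow a_j(t),$$
*and, when $b_j<t$,*
$$\frac{L_j(\phi_N(t))}{\phi_N(t)}\longrightarrow c_j(t)=\Big(\lambda_j-\frac{\mu_jt}{s(t)}\Big)^+.$$

*Proof.* Let $t_N\to t\in\mathcal T$ and $T=\phi_N(t_N)$. By (F2), $L_i(0)\gg T$ for $i\in P$ and $L_j(0)\ll T$ otherwise. Each queue changes by $O(T)$ on $[0,T]$, so Proposition 1 applies. The limits are continuous on $\mathcal T$, which gives the uniformity. ∎

## 5. A local equilibrium

Proposition 1 does not give an equivalent of a queue with $\rho_js<t$, because $f$ is slowly varying. This section provides one, and then the next term.

### 5.1. First order

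**Proposition 2.** *Let $A$ be a nonempty set of nodes and $I=[u_0,u_1]$ an interval of length $T$. Let $v=v_N$ and $m_j=f^{-1}(\rho_jv)$. Suppose that, on $I$:*

- *$v$ and $S$ lie between $cf(N)$ and $Cf(N)$;*
- *$L_j\le H$ and $m_j\le H$ for $j\in A$, where $H=O(N)$ and $H\ll T$;*
- *for a constant $\kappa<1$ and a negligible $\eta\ge0$,*
$$\Big|\frac Sv-1\Big|\le\kappa\max_{j\in A}\Big|\frac{f(L_j)}{\rho_jv}-1\Big|+\eta.\tag{11}$$

*Then $L_j(u_1)/m_j-1$ is negligible for every $j\in A$.*

*Proof.* We apply Lemma 2 about $\log N$ times, gaining a factor $\kappa$ each time. Choose $a>0$ such that $\rho_j\min(S,v)\ge2af(N)$ on $I$ for all $j$. Put
$$\delta=\eta+(H/T)^{1/2}+\phi_N(a)^{-1/3},\qquad n=\lceil\log N\rceil.$$
Then $\delta$ is negligible. For large $N$, $c_0\delta T/n\ge H$ and $C\delta^{-1}\log N\le\delta\phi_N(a)$.

Let $I_k=[u_0+kT/n,u_1]$ and $\Delta_k=\sup_{I_k}|S/v-1|\le C$. Define
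$$\sigma_+=\max\big(v,\sup_{I_k}S\big),\qquad\sigma_-=\min\big(v,\inf_{I_k}S\big),\qquad x_\pm=f^{-1}\big((1\pm\delta)\rho_j\sigma_\pm\big).$$
We have $x_\pm\ge\phi_N(a)$ and $x_-\le m_j\le H$. For $u\in I_{k+1}$, Lemma 2 on $[u-T/n,u]$ therefore gives $(1-\delta)x_-\le L_j(u)\le(1+\delta)x_+$. By the upper bound in (6),
$$\Big|\frac{f(L_j)}{\rho_jv}-1\Big|\le\Delta_k+C\delta\quad\text{on }I_{k+1}.$$
Relation (11) yields $\Delta_{k+1}\le\kappa\Delta_k+C\delta$, so $\Delta_{n-1}\le C(\kappa^{n-1}+\delta)$ is negligible. Thus $f(L_j(u_1))/f(m_j)-1$ is negligible, and the lower bound in (6) completes the proof. ∎

For a proper subset $A$ of the nodes with $\rho_A<1$, define
$$v^A(x)=\frac1{1-\rho_A}\sum_{i\notin A}f(x_i),\qquad m_j^A(x)=f^{-1}\big(\rho_jv^A(x)\big),\quad j\in A.\tag{12}$$
These are the levels at which each node of $A$ receives exactly its load. For logarithmic weights, $1+m_j^A(x)=\prod_{i\notin A}(1+x_i)^{\rho_j/(1-\rho_A)}$.

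**Corollary 1.** *Let $A$ be a nonempty proper subset of the nodes and $I=[u_1-\phi_N(b),u_1]$. Suppose that $L_i=O(N)$ and $f(L_i)/f(N)\to a_i>0$ uniformly on $I$, for all $i$. Suppose also that $a_j=\rho_j\sum_ia_i<b$ for $j\in A$, and that $a_i>b$ for $i\notin A$. Then $\rho_A<1$, and $L_j/m_j^A(L)-1$ is negligible at time $u_1$ for $j\in A$.*

*Proof.* With $s=\sum_ia_i$ we have $(1-\rho_A)s=\sum_{i\notin A}a_i>0$, and $v=v^A(L(u_1))\sim sf(N)$. Moreover,
$$S-v=\sum_{j\in A}\big(f(L_j)-\rho_jv\big)+(1-\rho_A)\big(v^A(L)-v\big).\tag{13}$$
For $i\notin A$, the variation of $L_i$ on $I$ is $O(\phi_N(b))\ll L_i$. By (6), $v^A(L)/v-1$ is negligible on $I$, so (11) holds with $\kappa=\rho_A$. Apply Proposition 2 with $H=\phi_N(a)$, where $\max_{j\in A}a_j<a<b$. ∎

**Corollary 2.** *In Theorem 1, fix $t\in\mathcal T$ and let $A=\{j:b_j<t,\ \rho_js(t)<t\}$. At time $\phi_N(t)$, $L_j/m_j^A(L)\to1$ in probability for $j\in A$.*

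*Proof.* Combine Proposition 1 and Corollary 1, with $\max_{j\in A}a_j(t)<b<t$. ∎

*Remark.* Take logarithmic weights, $L(0)=(0,\dots,0,N)$ and $\rho_1\le\dots\le\rho_{J-1}$. When $A=\{1,\dots,k-1\}$, equation (10) gives the exponents predicted in Section 9 of [5], and Corollary 2 adds the constants: for $j<k$,
$$a_j(t)=\frac{\rho_j(1+(J-k)t)}{1-\rho_A},\qquad\frac{L_j(\phi_N(t))}{N^{a_j(t)}}\longrightarrow\prod_{i=k}^{J-1}c_i(t)^{\rho_j/(1-\rho_A)}.$$

### 5.2. Second order

Let $A$ be a nonempty set with $\rho_A\le1$. Split it into classes $A_1,\dots,A_K$ of equal load, in increasing order. For $i,j\in A$, write $i\prec j$ if $\rho_i<\rho_j$ and $i\succeq j$ otherwise. Put $r_j=\sum_{i\prec j}\rho_i$, and define two matrices on $\mathbb R^A$ by
$$(Qx)_j=x_j+\frac{\lambda_j}{1-r_j}\sum_{i\prec j}\frac{x_i}{\mu_i},\qquad(\Gamma y)_j=\lambda_j\Big(y_j-\frac1{1-r_j}\sum_{i\succeq j}\rho_iy_i\Big).\tag{14}$$
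Let $\Gamma^\circ$ be the block-diagonal part of $\Gamma$, with blocks $\Gamma_k$. Each $-\Gamma_k$ is a sub-Markov generator. Its row sums are negative unless $k=K$ and $\rho_A=1$. Outside that case, $\|e^{-x\Gamma_k}\|_\infty\le e^{-cx}$.

When $\rho_A<1$, let $G^A$ be a centered Gaussian vector whose blocks are independent, with covariance matrices
$$\int_0^\infty e^{-x\Gamma_k}\,\Theta_k\,e^{-x\Gamma_k^{\mathsf T}}\,dx,$$
where $\Theta_k$ is the $k$th diagonal block of $2Q\operatorname{diag}(\lambda)Q^{\mathsf T}$. If $j$ is alone in its class,
$$\operatorname{Var}G_j^A=\frac{1-r_j}{1-r_j-\rho_j}\Big(1+\frac{\lambda_j}{(1-r_j)^2}\sum_{i\prec j}\frac{\rho_i}{\mu_i}\Big).\tag{15}$$
The sum is the noise inherited from the smaller queues. Still for $\rho_A<1$, set
$$d_j=\frac{\mathbf 1_{\{j\in A_K\}}}{\lambda_j}+\frac1{1-\rho_A}\sum_{i\in A_K}\frac1{\mu_i}.\tag{16}$$
Substitution in (14) shows that $\Gamma d=\mathbf 1_{A_K}$.

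Given an interval $I=[u_0,u_1]$ and positive numbers $(\tau_j)_{j\in A}$ that are constant on classes, put $D=\operatorname{diag}(\tau_j)$, $\tau_*=\max_j\tau_j$ and
$$\xi(u)=\int_{u_0}^ue^{-(u-u')D^{-1}\Gamma^\circ}D^{-1}Q\,dM_A(u'),\qquad M_A=(M_j)_{j\in A}.\tag{17}$$

**Proposition 3.** *Let $v$ be positive and absolutely continuous on $I$, and let $m_j(u)=f^{-1}(\rho_jv(u))$. Suppose that, uniformly on $I$ and for $j\in A$, $1\ll m_j=O(N)$ and both $L_j/m_j-1$ and $\tau(m_j)/\tau_j-1$ are negligible. Suppose that $\tau_i\ll\tau_j$ for $i\prec j$, that $|I|\ge\tau_*(\log N)^4$, and that one of the following holds.*

(i) *$\rho_A<1$ and, uniformly on $I$, $|v^A(L)/v-1|\ll\tau_*^{-1/2}$ and $\tau(N)\dot v/v\to g\in\mathbb R$.*

(ii) *$A$ contains all nodes, $\rho_A=1$, $v$ is constant, $\sum_j(L_j(u_0)-m_j)/\mu_j=0$, and $|I|\le\tau_*(\log N)^C$.*

*Put $\beta=\tau_*/\tau(N)$ in case (i) and $\beta=0$ in case (ii). Then, at time $u_1$,*
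$$\frac{L_j-m_j}{\tau_j}=\xi_j-\beta\big(gd_j+o(1)\big)+O\big(\nu\tau_j^{-1/2}\big),\qquad j\in A,\tag{18}$$
*the middle term being absent in case (ii). Moreover, $\sup_I\sqrt{\tau_j}\,|\xi_j|$ is $O(\sqrt{\log N})$ in case (i) and $O((\log N)^C)$ in case (ii).*

*Proof.* The matrix $Q$ makes the linearized equations triangular, and the resulting semigroup is that of a Markov chain.

*Step 1: the noise.* Fix a class $A_k$, with common value $\tau$ of the $\tau_j$. Let $\Delta(u')$ be the $k$th block of $Q(M_A(u)-M_A(u'))$. By integration by parts, the $k$th block of $\tau\xi(u)$ equals
$$e^{-(u-u_0)\Gamma_k/\tau}\Delta(u_0)+\int_{u_0}^u\frac{\Gamma_k}\tau e^{-(u-u')\Gamma_k/\tau}\Delta(u')\,du'.$$
By (9) and exponential decay, this is $O(\sqrt{\tau\log N})$. For the last class in case (ii), use instead $\|e^{-x\Gamma_K}\|_\infty\le1$ and the upper bound on $|I|$. This proves the bounds on $\xi$.

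*Step 2: linearization.* Put $R=(L_j-m_j)_{j\in A}$ and
$$z=D^{-1}QR,\qquad w_j=\tau_j^{-1/2}+\beta,\qquad\|z\|=\max_j|z_j|/w_j.$$
We have $w_i\le w_j$ for $i\succeq j$, and $\tau_iw_i\ll\tau_jw_j$ for $i\prec j$. The entry $(j,i)$ of $Q^{-1}-\mathrm{Id}$ vanishes unless $i\prec j$. Hence
$$R_j/\tau_j=z_j+O(\nu w_j\|z\|).\tag{19}$$
By (7), $y_j=f(L_j)/(\rho_jv)-1$ is also equal to $z_j+O(\nu w_j\|z\|)$.

Let $E=v^{-1}\sum_{i\notin A}f(L_i)-(1-\rho_A)$. In both cases $|E|\ll w_j$ and $S/v=1+O(\nu)$. By (8), the drift of $(QL_A)_j$ is exactly
$$\frac{\lambda_j}{1-r_j}\Big(1-\sum_{i\prec j}W_i\Big)-\mu_jW_j=\frac vS\Big(-(\Gamma y)_j+\frac{\lambda_jE}{1-r_j}\Big).\tag{20}$$
The queues $i\prec j$ enter the right-hand side only through the factor $v/S$. This drift is therefore $-(\Gamma z)_j+O(\nu w_j(1+\|z\|))$.

Put $\zeta=z-\xi$. Since $D\,d\xi=-\Gamma^\circ\xi\,du+Q\,dM_A$, the noise cancels and $\zeta$ is absolutely continuous. By Step 1, $\|\xi\|\le(\log N)^C$. Also $|((\Gamma-\Gamma^\circ)\xi)_j|\ll w_j$, because only classes above that of $j$ contribute. Thus
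$$D\dot\zeta=-\Gamma\zeta-Q\dot m+\epsilon,\qquad\|\epsilon\|\le\nu(1+\|\zeta\|).\tag{21}$$
As $\dot m_j=\tau(m_j)\dot v/v$, we have $Q\dot m=\beta(g\mathbf 1_{A_K}+o(1))$ in case (i) and $Q\dot m=0$ in case (ii).

*Step 3: the semigroup.* The matrices $U(x)=e^{-xD^{-1}\Gamma}$ are the transition matrices of the following chain on $A$. In state $j$ a clock rings at rate $\lambda_j/\tau_j$. The chain then moves to $i\succeq j$ with probability $\rho_i/(1-r_j)$, and is killed with the remaining probability. In particular $U\ge0$, and $U_{ji}=0$ for $i\prec j$.

Let $h=\tau_*(\log N)^2$. The mean time spent in a state $i\notin A_K$ is $O(\tau_i)$, since each ring makes the chain leave that class forever with probability at least $c$. Hence the entries of $\int_0^hU(x)D^{-1}dx$ are $O((\log N)^2)$. We also have, on $I$,
$$|U(h)\zeta|_\infty\le2e^{-c(\log N)^2}|\zeta|_\infty.\tag{22}$$
In case (i) this holds because the killing rate is at least $c/\tau_*$. In that case, moreover,
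$$\int_0^hU(x)D^{-1}\,dx=(\mathrm{Id}-U(h))\Gamma^{-1}\longrightarrow\Gamma^{-1}.$$

In case (ii) the chain moves to a given state of $A_K$ at rate at least $c/\tau_*$, from every state. Its invariant law $\pi$ is proportional to $\mathbf 1_{A_K}(j)/\mu_j$. By coupling, (22) holds as soon as $\pi\cdot\zeta=0$. To check this, note that
$$\sum_{j\in A_K}\frac{(Qx)_j}{\mu_j}=\sum_{i}\frac{x_i}{\mu_i}.$$
Since $\sum_i(\rho_i-W_i)=0$ and $\pi\Gamma^\circ=0$, both $\tau_*\sum_{j\in A_K}z_j(u)/\mu_j$ and $\tau_*\sum_{j\in A_K}\xi_j(u)/\mu_j$ equal $\sum_i(M_i(u)-M_i(u_0))/\mu_i$. So $\pi\cdot\zeta=0$.

*Step 4: conclusion.* For $u\in[u_0+h,u_1]$, equation (21) gives
$$\zeta(u)=U(h)\zeta(u-h)+\int_0^hU(x)D^{-1}(\epsilon-Q\dot m)(u-x)\,dx.$$
The crude bounds $|\zeta|_\infty=O(N)$ and $w_j\ge1/N$, with (22), show that the first term has negligible norm. By Step 3, the contribution of $\epsilon$ has norm at most $\nu(1+\sup_{[u-h,u]}\|\zeta\|)$. The contribution of $Q\dot m$ is $-\beta(gd+o(1))$ in case (i), because $U\ge0$, and it is zero in case (ii).

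Consequently $\Phi_k=\sup_{[u_0+kh,u_1]}\|\zeta\|$ satisfies $\Phi_0=O(N^2)$ and $\Phi_{k+1}\le C+\nu\Phi_k$. Since $|I|/h\ge(\log N)^2$, we get $\|\zeta\|=O(1)$ on $[u_1-h,u_1]$. The contribution of $\epsilon$ to $\zeta(u_1)$ therefore has negligible norm, and (19) gives (18). ∎

**Proposition 4.** *Let $\rho_A<1$, let $I$ be deterministic, and let the $\tau_j$ be $\mathcal F_{u_0}$-measurable. Suppose that, in probability, $\tau_j\to\infty$, $\tau_i/\tau_j\to0$ for $i\prec j$, $|I|/\tau_*\to\infty$, and $\sup_I|W_j-\rho_j|\to0$ for $j\in A$. Then $D^{1/2}\xi(u_1)$ converges in distribution to $G^A$ and is asymptotically independent of $\mathcal F_{u_0}$.*

*Proof.* Fix $a\in\mathbb R^A$, and write $\tau_{(k)}$ for the value of $\tau_j$ on $A_k$. By (17),
$$Z=a\cdot D^{1/2}\xi(u_1)=\int_I\psi\cdot dM_A,\qquad\psi(u)=\sum_k\tau_{(k)}^{-1/2}\,\psi^{(k)}\Big(\frac{u_1-u}{\tau_{(k)}}\Big),$$
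where the $\psi^{(k)}$ are fixed functions with exponential decay. Put $\chi(x)=e^{\mathrm ix}-1-\mathrm ix$ and
$$\Lambda=\sum_{j\in A}\int_I\big(\lambda_j\chi(\psi_j)+\mu_jW_j\chi(-\psi_j)\big)\,du.$$
Then $|\Lambda|\le C\int_I|\psi|^2\le C$, and the exponential martingale gives $\mathbb E(e^{\mathrm iZ-\Lambda}\mid\mathcal F_{u_0})=1$.

In probability, $\sup_I|\psi|\to0$. The cross term of two classes $k<l$ in $\int_I\psi_j^2$ is $O((\tau_{(k)}/\tau_{(l)})^{1/2})$. Hence, in probability,
$$\Lambda\longrightarrow-\sum_k\sum_{j\in A}\lambda_j\int_0^\infty\psi^{(k)}_j(x)^2\,dx=-\tfrac12\operatorname{Var}(a\cdot G^A).$$
So $\mathbb E(e^{\mathrm iZ}\mid\mathcal F_{u_0})$ converges in $L^1$ to $\mathbb E\,e^{\mathrm ia\cdot G^A}$. ∎

## 6. The fluid time scale

In this section the initial states are deterministic, with $L(0)/N\to\ell(0)\ne0$. No condition is imposed on the loads. For a nonempty set $P$, let $\theta(P)$ be the positive solution of
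$$|P|\,\theta+\sum_{j\notin P}\min(\rho_j,\theta)=1.\tag{23}$$
Let $\ell$ be the continuous piecewise affine path whose right derivative is
$$\dot\ell_j=\begin{cases}\mu_j(\rho_j-\theta)&\text{if }\ell_j>0,\\ \mu_j(\rho_j-\theta)^+&\text{if }\ell_j=0,\end{cases}\qquad\theta=\theta(\{i:\ell_i>0\}),\tag{24}$$
up to the time $t_*\le\infty$ at which it reaches $0$.

The coordinates that become positive at time $0$ do not change $\theta$. When a coordinate hits $0$ before $t_*$, $\theta$ increases strictly, and the null coordinates then stay null. These instants cut $(0,t_*)$ into at most $J$ open intervals, called *phases*.

In a given phase, let $A=\{j:\ell_j=0,\ \rho_j<\theta\}$ and let $B$ be its complement, so that $|B|\theta=1-\rho_A$. A node of $B$ with $\ell_j=0$ has $\rho_j=\theta$ and is called *critical*. Critical nodes can occur only in the first phase.

**Theorem 2 (First order).** *In probability, $L(Nt)/N\to\ell(t)$ locally uniformly on $[0,t_*)$. Locally uniformly in each phase, for $j\in A$ and every $q$,*
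$$\frac{f(L_j(Nt))}{f(N)}\longrightarrow\alpha_j=\frac{\rho_j}\theta,\qquad(\log N)^q\Big(\frac{L_j(Nt)}{m_j^A(L(Nt))}-1\Big)\longrightarrow0.$$
*For logarithmic weights, (3) holds locally uniformly in each phase. If, in the first phase, $\ell_i(0)>0$ for all $i\in B$ and (3) holds at $t=0$, the uniformity extends to $t=0$.*

The last assertion shows that the theorem contains (2).

*Proof.* By (8) and (9), $L(N\cdot)/N$ is within $o(1)$ of a uniformly Lipschitz sequence on compact sets. Let $x$ be a limit point, and let $x(t)\ne0$ have support $P$. For all small $h>0$, Proposition 1 applies on $[Nt,N(t+h)]$, with all the $b_i$ and the time exponent equal to $1$. Equation (10) is then (23) with $\theta=1/s$. So $x$ is affine to the right of $t$, with slope (24). The largest time up to which $x=\ell$ therefore cannot be smaller than $t_*$.

For $t$ in a phase, apply Proposition 1 on $[N(t-h),N(t+h)]$. Uniformly near $t$ on the fluid time scale, $f(L_j)/f(N)$ tends to $\alpha_j$ on $A$ and to $1$ on $B$. Corollary 1, with $\max_{j\in A}\alpha_j<b<1$, gives the ratio limit. Relation (3) follows from (12), since $\rho_j/(1-\rho_A)=\alpha_j/|B|$.

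For the last assertion, put $v=v^A(L(0))$ and $\Delta=\sup_{[0,hN]}|S/v-1|$, with $h$ small. Apply Lemma 2 on $[0,u]$ with $\delta=(\log N)^{-2}$, taking for $\sigma$ the supremum and the infimum of $S$ on $[0,hN]$. Both are of order $\log N$. Since $f(L_j(0))=\rho_jv+o(1)$, we get
$$\Big|\frac{f(L_j)}{\rho_jv}-1\Big|\le\Delta+o\Big(\frac1{\log N}\Big)\quad\text{on }[0,hN],\qquad j\in A.$$
On this interval $|v^A(L)-v|\le Ch+o(1)$, so (13) gives $(1-\rho_A)\Delta\le(Ch+o(1))/\log N$. Hence $|\log(L_j/L_j(0))|\le Ch+o(1)$ on $[0,hN]$. Let $h\to0$. ∎

**Theorem 3 (Second order).** *Consider a phase with $A\ne\emptyset$ and no critical node. Let $\gamma$ be as in (3), and write $m_j=m_j^A(L(Nt))$ and $m_*=\max_{j\in A}m_j$. For $j\in A$,*
$$L_j(Nt)=m_j+\sqrt{\tau(m_j)}\,\big(G_j^N(t)+o(1)\big)-\frac{\tau(m_j)\tau(m_*)}{\tau(N)}\Big(d_j\frac{\dot\gamma(t)}{\gamma(t)}+o(1)\Big).$$
*For each $t$ in the phase, $G^N(t)$ converges in distribution to $G^A$. Uniformly on compact subsets of the phase, the terms $o(1)$ tend to $0$ in probability, and $|G^N(t)|\le C\sqrt{\log N}$ with probability tending to $1$.*

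*Proof.* We apply case (i) of Proposition 3 to a smoothed version of $v^A(L)$. Let $u_1=Nt$ and $u_0=u_1-\phi_N(b)$, with $\max_{j\in A}\alpha_j<b<1$. For $i\in B$ and $j\in A$, put
$$\widetilde L_i(u)=L_i(u)+M_i(u_1)-M_i(u),\qquad v=v^A(\widetilde L),\qquad\tau_j=\tau\big(m_j^A(L(u_0))\big).$$
By (F1) and (F2), $\tau_i\ll\tau_j$ for $i\prec j$, and $1\ll\tau_j\ll|I|\ll N$. By (9) and (6),
$$|v^A(L)/v-1|=O\big(\sqrt{(\log N)/N}\big)\ll\tau_*^{-1/2}.$$
The relative variation of $v$ on $I$ is $O(|I|/N)$, which is negligible. Theorem 2, (6) and (7) then give the two ratio hypotheses of Proposition 3.

The function $\widetilde L_i$ is absolutely continuous. Uniformly on $I$, $\widetilde L_i/N\to\ell_i(t)>0$, and its derivative $\lambda_i-\mu_iW_i$ tends to $\dot\ell_i(t)$. Since $f$ is slowly varying and $f'$ has index $-1$,
$$\tau(N)\frac{\dot v}v\longrightarrow\frac1{|B|}\sum_{i\in B}\frac{\dot\ell_i(t)}{\ell_i(t)}=\frac{\dot\gamma(t)}{\gamma(t)}.$$
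As $v(u_1)=v^A(L(u_1))$, relation (18) is the stated expansion, with $G^N(t)=D^{1/2}\xi(u_1)$. The same argument applies along any sequence $t_N\to t$, which gives the uniformity. Proposition 4 gives the Gaussian limit. ∎

For logarithmic weights, $\tau(m_j)\sim\alpha_j(\gamma(t)N)^{\alpha_j}\log N$. For two nodes, (15) and (16) give $\operatorname{Var}G_1^A=1+\alpha$ and $d_1=(1+\alpha)/\lambda_1$. The scale of the lag dominates exactly when $\alpha\ge2/3$, that is, $\rho_1\ge2/5$. This proves (4) and (5).

When there are critical nodes, the limit in (3) is zero. The next result gives the size of these nodes, and hence, by Theorem 2, an equivalent of every queue.

**Proposition 5.** *Take logarithmic weights, and suppose that $L_j(0)=O(N/\log N)$ whenever $\ell_j(0)=0$. Let $B_0$ be the set of critical nodes. For $t$ in the first phase and $j\in B_0$, in probability,*
$$\frac{\log N}{N\log\log N}\,L_j(Nt)\longrightarrow\lambda_j\Big(1-\frac{|B_0|}{|B|}\Big)t.$$

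*Proof.* Put $\varepsilon_N=\log\log N/\log N$ and $u_0=N\sqrt{\log\log N}/\log N$. Proposition 1 applies on $[0,T]$ for every sequence $T\in[u_0,Nt]$. So there is $a<1$ such that, uniformly for $u\in[u_0,Nt]$, we have $S\sim\theta^{-1}\log N$ and
$$L_i\le N^a\ \ (i\in A),\qquad L_i=N^{1+o(1)}\ \ (i\in B_0),\qquad cu\le L_i\le CN\ \ (i\in B\setminus B_0).$$
For $j\in B_0$, the function
$$Y_j=L_j-M_j+\frac{\mu_j}{|B|}\sum_{i\in A}\frac{L_i-M_i}{\mu_i}$$
is absolutely continuous and uniformly equivalent to $L_j$ on this interval. Since $\rho_j=\theta=(1-\rho_A)/|B|$,
$$\dot Y_j=\frac{\mu_j}{|B|}\sum_{i\in B}(W_i-W_j)=\frac{\lambda_j+o(1)}{|B|\log N}\Big(\sum_{i\in B\setminus B_0}\log\frac{L_i}{Y_j}+\sum_{i\in B_0}\log\frac{Y_i}{Y_j}+o(1)\Big).$$
The derivative of $\max_jY_j$ is thus at most $C\varepsilon_N$ when this maximum exceeds $N/\log N$. As $Y_j(u_0)=O(u_0)$, we get $\max_jY_j(u)\le C\varepsilon_Nu+o(\varepsilon_NN)$.

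Fix a small $\delta>0$. By this bound, the derivative of $\min_jY_j$ is at least $c\varepsilon_N$ for $u\ge\delta N$. All the $Y_j$ are therefore of exact order $\varepsilon_NN$ on $[2\delta N,Nt]$. There the formula gives $\dot Y_j\sim\lambda_j(1-|B_0|/|B|)\varepsilon_N$. Integrate and let $\delta\to0$. ∎

## 7. Heavy traffic regime

Fix rates with $\rho_1+\dots+\rho_J=1$. For a large real $N$, consider arrival rates $\lambda_j^N=\lambda_j+O(1/N)$ with total load $1-1/N$. The function $V(x)=\sum_jx_j/\mu_j$ has drift $-1/N$ outside the origin, so the process is ergodic. Let $L^N$ have its invariant distribution. Let $B$ be the set of nodes with maximal load $\rho_*$, let $A$ be its complement, and put $\alpha_j=\rho_j/\rho_*$.

**Theorem 4.** *Let $X$ be exponential with mean $(\sum_j\rho_j/\mu_j)/(\sum_{i\in B}1/\mu_i)$ and independent of $G^A$. Then*
$$\left(\Big(\frac{L_i^N}N\Big)_{i\in B},\ \Big(\frac{L_j^N-m_j^A(L^N)}{\sqrt{\tau(m_j^A(L^N))}}\Big)_{j\in A}\right)\Longrightarrow\big((X,\dots,X),\,G^A\big).$$
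*For logarithmic weights, in particular, $(L_j^N/N^{\alpha_j})_{1\le j\le J}\Longrightarrow(X^{\alpha_j})_{1\le j\le J}$.*

*Proof.* As in [5], we first find the law of the workload and then let the stationary process run. The queues equilibrate before the workload moves, which is the usual mechanism of state space collapse; see Bramson [1].

*The workload.* For $s>0$, the generator maps $g(x)=\prod_j(1+s/\mu_j)^{-x_j}$ to
$$s\,g(x)\Big(\mathbf 1_{\{x\ne0\}}-\sum_j\frac{\lambda_j^N}{\mu_j+s}\Big).$$
This function has stationary mean zero. Letting $s\to0$ gives $\mathbb P(L^N=0)=1/N$, and we recover the Pollaczek–Khinchine formula
$$\mathbb E\,g(L^N)=\Big(1+Ns\sum_j\frac{\lambda_j^N}{\mu_j(\mu_j+s)}\Big)^{-1}.$$
For $s=y/N$ we have $g=\exp(-y(1+O(1/N))V/N)$. So $V(L^N)/N$ converges in distribution to an exponential variable with mean $\sum_j\rho_j/\mu_j$.

*First order.* Let $(L(u))$ be stationary. Define $M_j$ by (8) with the limiting rate $\lambda_j$. It is a martingale plus a drift $O(1/N)$. This drift contributes $O(\sqrt{u'-u})$ to increments within $[0,N^2]$, so Lemma 1 and the pathwise results still hold. Up to an arbitrarily small probability, we may assume that $\mathcal E_N$ holds and $cN\le V(L(0))\le CN$.

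As long as $L\ne0$, we have $V(L(u))-V(L(0))=\sum_jM_j(u)/\mu_j$. On $[0,2N^{3/2}]$ this is $O(N^{3/4}\log N)$, so $L$ does not vanish there.

Let $\bar v(w)$ be the solution of $\sum_jf^{-1}(\rho_j\bar v)/\mu_j=w$. For $w$ of order $N$, $\bar v(w)\sim f(N)/\rho_*$, and (6) shows that $\log\bar v$ is a $1$-Lipschitz function of $\log w$. Put
$$u_0=N^{3/2},\qquad v=\bar v\big(V(L(u_0))\big),\qquad m_j=f^{-1}(\rho_jv).$$
Then $|\bar v(V(L))/v-1|\le\eta$ on $[0,2u_0]$, with $\eta$ negligible.

Let $y_j=f(L_j)/(\rho_jv)-1$. By the definition of $\bar v$, at each time some node has $f(L_j)\le\rho_j\bar v(V(L))$, hence $y_j\le\eta$. Similarly some node has $y_j\ge-\eta$. Since $S/v-1=\sum_j\rho_jy_j$, relation (11) holds for the set of all nodes, with $\kappa=1-\min_j\rho_j$. Apply Proposition 2 on $[u-u_0,u]$ with $H=CN$. It shows that $L_j(u)/m_j-1$ is negligible, uniformly for $u\in[u_0,2u_0]$.

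We have $f(m_j)/f(N)\to\alpha_j$, so $m_j\ll N$ for $j\in A$. For $i\in B$ and $u\in[u_0,2u_0]$, it follows that
$$L_i(u)\sim\frac{V(L(u_0))}{\sum_{k\in B}1/\mu_k}.\tag{25}$$

*Second order.* Put $u_1=u_0+N(\log N)^{p+5}$ and $\tau_j=\tau(m_j)$. Case (ii) of Proposition 3 applies to the set of all nodes, whose last class is $B$. At time $u_1$ it gives
$$\frac{L_j-m_j}{\sqrt{\tau_j}}=\sqrt{\tau_j}\,\xi_j+o(1)\quad(j\in A),\qquad|L_i-m_i|\le\sqrt{\tau_*}\,(\log N)^C\quad(i\in B).$$
By (7), the second estimate implies $|v^A(L)/v-1|\le\tau_*^{-1/2}(\log N)^C$. Then (6) and (7) give, for $j\in A$,
$$|m_j^A(L)-m_j|\le\tau_j\tau_*^{-1/2}(\log N)^C\ll\sqrt{\tau_j},\qquad\tau(m_j^A(L))\sim\tau_j.$$
So $m_j$ may be replaced by $m_j^A(L)$ in the centering and in the normalization.

By the triangular form of (14), the coordinates $(\xi_j)_{j\in A}$ are those defined from the set $A$ alone. The extra drift in $M$ contributes $O(1/N)\ll\tau_j^{-1/2}$ to them. Proposition 4 applies to the martingale part, with $\lambda_j^N\to\lambda_j$ in its proof. Thus $(\sqrt{\tau_j}\,\xi_j(u_1))_{j\in A}$ converges to $G^A$ and is asymptotically independent of $V(L(u_0))$. Since $L(u_1)$ has the law of $L^N$, relation (25) gives the joint convergence. The logarithmic case follows from (12) and $1-\rho_A=|B|\rho_*$. ∎

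*Remark.* For $J=2$ and $\rho_1<1/2$, the mean of $X$ is $\rho_2+\rho_1\mu_2/\mu_1$. This corrects the constant printed in Theorem 5 of [5]. When $\mu_1=\mu_2$, the sum $L_1+L_2$ is an $M/M/1$ queue and the mean must be $1$, whereas the printed formula gives $\mu_2/\sqrt2$.
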